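\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Atom}{\mathbb{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RE}{\mathcal{R}_{\mathrm{E}}}
\newcommand{\RL}{\mathcal{R}_{\mathrm{L}}}
\newcommand{\Ru}{\textsc{Ru}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\fra}{\mathrel{\not\approx}}
\newcommand{\rel}{\longrightarrow}
\newcommand{\tr}[2]{(#1\;#2)}
\newcommand{\susp}[2]{#1\{\!\!\{#2\}\!\!\}}
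\newcommand{\sem}[2][\varphi]{[\![#2]\!]_{#1}}
\newcommand{\ex}{{\downarrow}}
\newcommand{\op}[1]{\mathit{#1}}
\newcommand{\nul}{\mathit{null}}
\newcommand{\rul}[3]{\dfrac{#2}{#3}\;\text{\textsc{#1}}}

\begin{document}

\title{On Rule Formats for Alpha-Conversion of Residuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of \emph{Rule Formats for Nominal Process Calculi}, by Aceto et al., states that every specification in their ACR format induces a nominal transition system. We show that the theorem is false as stated. One axiom scheme refutes it, and its conclusion also fails for their specifications of the early and late pi-calculus. We then prove, by one short induction, what the unchanged format does guarantee: a residual can be alpha-converted if neither of the two atoms involved is dropped in the proof of the transition. Both exceptions are necessary, and the original conclusion holds for specifications that drop no variables. To accommodate choice we give a second format, which needs no stratification, and apply it to repaired specifications of both calculi.
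\end{abstract}

\maketitle

\section{Introduction}

This paper concerns syntactic conditions under which a set of inference rules specifies a \emph{nominal transition system} (NTS) in the sense of Parrow et al.~\cite{PBEGW}. The transitions of an NTS are invariant under permutations of names. They also satisfy \emph{alpha-conversion of residuals}: a name bound by an action may be replaced by any name that is fresh for the action and the target state.

Aceto, F\'abregas, Garc\'ia-P\'erez, Ing\'olfsd\'ottir and Ortega-Mall\'en proposed the \emph{ACR format} for this purpose~\cite{AFGIO17,AFGIO}. Their main result, Theorem~5.13 of~\cite{AFGIO}, asserts that every specification in that format induces an NTS. Our aim was a simpler proof of this theorem. \emph{We do not prove it at full strength, because it is false.} We refute it, and give short proofs of two statements that can take its place.

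The obstacle is visible in the $\pi$-calculus. With the rules of~\cite{AFGIO}, and for distinct $a,b,c$, we have
\[
(\nu b)(\overline{c}b.0+\overline{a}a.0)\xrightarrow{\ \overline{c}(\nu b)\ }0 .
\]
The name $a$ is fresh for the action and the target, so an NTS must contain the same transition with label $\overline{c}(\nu a)$. The rule for scope opening cannot derive it, since $a$ is free in the source. The ACR format overlooks this occurrence of $a$, which lies in a subterm that the rule for choice drops.

Sections~\ref{sec:prelim} and~\ref{sec:spec} recall the framework. Sections~\ref{sec:formats} and~\ref{sec:pi} contain the following results.
\begin{itemize}
\item Two specifications in ACR format violate alpha-conversion of residuals, for independent reasons (Examples~\ref{ex:one} and~\ref{ex:two}).
\item Under the unchanged hypotheses of the original theorem, alpha-conversion holds except at dropped atoms. If nothing is dropped, the specification induces an NTS (Theorem~\ref{thm:acr}). The proof keeps the freshness idea of~\cite{AFGIO}, but it is a single induction on proof trees. It needs neither the two ordinal inductions, nor the lemma on replacing subterms in proofs, nor the confluence and termination of freshness simplification.
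\item A different format guarantees an NTS and admits choice (Theorem~\ref{thm:swap}).
\item The early and late specifications of~\cite{AFGIO} do not induce NTSs (Proposition~\ref{prop:fail}). They do so once three rules are changed (Proposition~\ref{prop:repair}).
\end{itemize}
The proofs of the theorems use no result of~\cite{AFGIO}. Section~\ref{sec:related} discusses related and future work.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Nominal Sets}
Fix a countably infinite set $\Atom$ of \emph{atoms}. A \emph{renaming} $\rho$ is a map $\Atom\to\Atom$ that moves finitely many atoms, and a \emph{permutation} $\pi$ is a bijective renaming. The identity is $\iota$, and $\tr{a}{b}$ exchanges $a$ and $b$.

A \emph{nominal set} carries an action $\pi\cdot s$ of the permutations in which each element $s$ has a finite \emph{support}. This is a set of atoms such that every permutation fixing it pointwise fixes $s$. The least finite support is $\supp(s)$, and $a\fr s$ (`$a$ is fresh for $s$') means $a\notin\supp(s)$. A function or relation is \emph{equivariant} if it commutes with the action. We use the following standard facts~\cite[Chapters~2--4]{Pit}.
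\begin{itemize}
\item If $a\fr s$ and $b\fr s$, then $\tr{a}{b}\cdot s=s$.
\item We have $a\fr s$ iff $\pi a\fr\pi\cdot s$.
\item The support of a tuple is the union of the supports of its components. The abstraction $\langle a\rangle s$, which is the alpha-equivalence class of $(a,s)$, has support $\supp(s)\setminus\{a\}$.
\end{itemize}

\subsection*{Nominal Transition Systems}
Consider nominal sets of \emph{states} and \emph{actions}, and an equivariant function $\bn$ giving the \emph{binding names} $\bn(\ell)\subseteq\supp(\ell)$ of each action $\ell$. A \emph{residual} is a pair $s=(\ell,p')$ of an action and a state.

\begin{defi}[Nominal transition system]
A relation $\rel$ from states to residuals forms an \emph{NTS} if it is equivariant and satisfies \emph{alpha-conversion of residuals}: whenever $p\rel s$ with $s=(\ell,p')$, $b\in\bn(\ell)$ and $a\fr s$, also $p\rel\tr{a}{b}\cdot s$.
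\end{defi}

This is Definition~2.6 of~\cite{AFGIO}. It does not require $a\fr p$. For an equivariant relation the transposition can be moved to the source:
\begin{equation}\label{eq:flip}
p\rel\tr{a}{b}\cdot s\quad\text{iff}\quad\tr{a}{b}\cdot p\rel s.
\end{equation}

\section{Nominal Terms and Specifications}\label{sec:spec}

Signatures have one atom sort and two base sorts, for processes and for actions. Further sorts are formed by products and abstraction. The \emph{raw terms} are the well-sorted expressions
\[
t::=x\mid a\mid\susp{t}{\rho}\mid[a]t\mid(t_1,\dots,t_k)\mid f(t),
\]
where $x$ is a variable, $f$ is a function symbol, and the \emph{moderation} $\susp{t}{\rho}$ is a delayed renaming. A permutation $\pi$ acts on all occurrences of atoms, fixes variables, and turns each $\rho$ into $\pi\circ\rho\circ\pi^{-1}$.

A term without variables is \emph{ground}. For ground $g$, let $g\ex$ be obtained by executing the moderations from the inside out. Thus $(\susp{g}{\rho})\ex=\rho(g\ex)$, where $\rho$ is applied to every occurrence of an atom, binding ones included. The \emph{nominal term} denoted by $g$ is the alpha-equivalence class of $g\ex$, and its support is the set of free atoms of $g\ex$.\footnote{Definition~3.11 of~\cite{AFGIO} executes moderations from the outside in. It pushes $\rho$ into $g$, composing it with any moderation it meets, to obtain a term $g\{\rho\}$. Structural induction gives $(g\{\rho\})\ex=\rho(g\ex)$, so the two interpretations agree.} States and actions are the nominal terms of the two base sorts. We often write a ground term for the nominal term it denotes.

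A \emph{ground substitution} $\varphi$ is a finitely supported, sort-preserving assignment of ground terms to variables. We write $\sem{t}$ for the nominal term denoted by $\varphi(t)$, and put $(\pi\cdot\varphi)(x)=\pi\cdot\varphi(x)$.

\begin{lem}\label{lem:sem}
For all $t$, $\varphi$, $\pi$ and $\rho$:
\begin{enumerate}
\item $\sem[\pi\cdot\varphi]{\pi\cdot t}=\pi\cdot\sem{t}$;
\item $\sem{\susp{t}{\pi\circ\rho}}=\pi\cdot\sem{\susp{t}{\rho}}$;
\item if $t$ has no moderation, then $\sem{t}$ depends only on the values $\sem{x}$ of its variables.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Substitution and passage to alpha-equivalence classes are equivariant. So is $\ex$, because $(\pi\circ\rho\circ\pi^{-1})\circ\pi=\pi\circ\rho$. (2) Both sides are the class of $(\pi\circ\rho)(\varphi(t)\ex)$. (3) Alpha-equivalence is a congruence for abstraction, tupling and function symbols.
\end{proof}

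A \emph{freshness assertion} is an expression $a\fra t$, and $\varphi$ \emph{satisfies} it if $a\fr\sem{t}$. An \emph{environment} is a set of assertions.

\begin{defi}[Specification]
A \emph{specification} $\R$ (an NRTSS in~\cite{AFGIO}) is a set of rules
\[
\rul{Ru}{\{u_i\rel r_i\mid i\in I\}\qquad\nabla}{t\rel r},
\qquad r=(\ell,t'),\quad r_i=(\ell_i,u_i').
\]
Here the set of premisses is finitely supported, $\nabla$ is a finite environment, and the actions $\ell,\ell_i$ are ground. We call $t$ and the $u_i$ the \emph{sources} of the rule.

A \emph{proof tree} is a tree without infinite paths whose nodes carry pairs $(\Ru,\varphi)$, where $\Ru\in\R$ and $\varphi$ satisfies $\nabla$. Such a node \emph{proves} $\sem{t}\rel\sem{r}$. For each $i\in I$ it must have a child that proves $\sem{u_i}\rel\sem{r_i}$. The relation \emph{induced} by $\R$ consists of the transitions proved by roots of proof trees.
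\end{defi}

Throughout, the letters $t,r,\ell,u_i,r_i,\ell_i,\nabla$ refer to the parts of the rule under discussion.

\section{Rule Formats}\label{sec:formats}

\subsection{Equivariance and Entailment}
A specification is in \emph{equivariant format} if it is closed under transpositions, and hence under all permutations.

\begin{lem}\label{lem:eqv}
A specification in equivariant format induces an equivariant relation.
\end{lem}
\begin{proof}
Replace each label $(\Ru,\varphi)$ of a proof tree by $(\pi\cdot\Ru,\pi\cdot\varphi)$. By Lemma~\ref{lem:sem}(1), this applies $\pi$ to every transition in the tree and keeps every environment satisfied.
\end{proof}

The normal forms of assertions used in~\cite{AFGIO} can be computed by structural recursion:
\begin{align*}
N_a(x,\rho)&=\{a\fra\susp{x}{\rho}\}, &
N_a(b,\rho)&=\begin{cases}\{a\fra a\}&\text{if }\rho b=a,\\ \emptyset&\text{otherwise,}\end{cases}\\
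N_a(\susp{t}{\rho'},\rho)&=N_a(t,\rho\circ\rho'), &
N_a([b]t,\rho)&=\begin{cases}\emptyset&\text{if }\rho b=a,\\ N_a(t,\rho)&\text{otherwise,}\end{cases}\\
N_a(f(t),\rho)&=N_a(t,\rho), &
N_a((t_1,\dots,t_k),\rho)&=\textstyle\bigcup_j N_a(t_j,\rho).
\end{align*}
Let $\nf(\nabla)$ be the union of the sets $N_a(t,\iota)$ over all $a\fra t$ in $\nabla$. We call $\nabla$ \emph{inconsistent} if $\nf(\nabla)$ contains an assertion $a\fra a$.

\begin{defi}[Entailment]\label{def:ent}
We write $\nabla\vdash\nabla'$ if $\nabla$ is inconsistent, or if each member of $\nf(\nabla')$ has the form $a\fra\susp{x}{\rho}$, with $\pi a\fra\susp{x}{\pi\circ\rho}$ in $\nf(\nabla)$ for some $\pi$.
\end{defi}

\begin{lem}\label{lem:ent}
A ground substitution satisfies $\nabla$ iff it satisfies $\nf(\nabla)$. If it does and $\nabla\vdash\nabla'$, then it satisfies $\nabla'$.
\end{lem}
\begin{proof}
By induction on $t$, the atom $a$ is not free in $\rho(\varphi(t)\ex)$ iff $\varphi$ satisfies $N_a(t,\rho)$. Indeed, each clause for $N_a$ is the corresponding clause in the computation of the free atoms of that term. Taking $\rho=\iota$ gives the first claim. For the second, a satisfied environment is not inconsistent, and by Lemma~\ref{lem:sem}(2) the assertions $a\fra\susp{x}{\rho}$ and $\pi a\fra\susp{x}{\pi\circ\rho}$ are satisfied by the same substitutions.
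\end{proof}

\subsection{The ACR Format and Two Counterexamples}

\begin{defi}[ACR format]\label{def:acr}
A \emph{partial strict stratification} of $\R$ is a partial map $S$ from pairs of a state and an action to ordinals such that, for every rule and every $\varphi$:
\begin{enumerate}
\item[(S1)] if $\bn(\ell)\neq\emptyset$, then $S(\sem{t},\ell)$ is defined;
\item[(S2)] if $S(\sem{t},\ell)$ is defined, then each $S(\sem{u_i},\ell_i)$ is defined and smaller.
\end{enumerate}
Call a rule \emph{checked} if $S(\sem{t},\ell)$ is defined for some $\varphi$. Let $D$ be the set of variables of $t$ that occur nowhere else in the rule.

The specification is in \emph{ACR format} with respect to $S$ if it is in equivariant format and each checked rule has a substitution $\gamma$, replacing some variables of $D$ by ground terms, such that
\begin{enumerate}
\item[(i)] $\{a\fra r\}\cup\nabla\vdash\{a\fra r_i\mid i\in I\}$,
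\item[(ii)] $\{a\fra r\}\cup\nabla\cup\{a\fra u_i\mid i\in I\}\vdash\{a\fra\gamma(t)\}$,
\item[(iii)] $\nabla\cup\{b\fra u_i\mid i\in I,\ b\in\bn(\ell_i)\}\vdash\{b\fra\gamma(t)\}$.
\end{enumerate}
Here (i) and (ii) are required for all $a$ with $\nf(\{a\fra t\})\neq\emptyset$, and (iii) for all $b\in\bn(\ell)$.
\end{defi}

\begin{rem}\label{rem:reading}
Definitions~\ref{def:ent} and~\ref{def:acr} restate Definitions~5.8, 5.11 and~5.12 of~\cite{AFGIO}. Three points of reading need to be fixed.
\begin{enumerate}
\item The printed definition of entailment is silent on assertions $a\fra a$ in $\nf(\nabla')$. We reject them, since otherwise $\emptyset\vdash\{a\fra a\}$ and entailment is unsound.
\item We let $S$ depend on nominal terms, as these label the proof trees, and we impose (i) and (ii) even when $\bn(\ell)$ is empty. The argument in~\cite{AFGIO} needs both.
\item The printed conditions (i) and (ii) have the targets $t',u_i'$ in place of $r,r_i$, whereas the examples in~\cite{AFGIO} use whole residuals. Theorem~\ref{thm:acr} holds for either variant.
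\end{enumerate}
The two counterexamples below are in ACR format under all of these readings.
\end{rem}

Theorem~5.13 of~\cite{AFGIO} claims that every specification in ACR format induces an NTS. To refute it we use the $\pi$-calculus signature of that paper. Its processes are
\[
\nul,\ \op{tau}(p),\ \op{in}(c,[b]p),\ \op{out}(c,b,p),\ \op{par}(p,q),\ \op{sum}(p,q),\ \op{rep}(p),\ \op{new}([b]p).
\]
Its actions are $\op{tauA}$, $\op{inA}(c,b)$ and $\op{outA}(c,b)$, which bind nothing, and $\op{boutA}(c,b)$, which binds $b$. The late calculus has $\op{binA}(c,b)$, which binds $b$, in place of $\op{inA}(c,b)$. We abbreviate $\op{boutA}(b,b)$ to $\beta_b$.

\begin{exa}[A dropped variable under a binder]\label{ex:one}
Let $\R$ consist of the axioms
\[
\op{new}([b]x)\rel(\beta_b,\nul)\qquad(b\in\Atom).
\]
This set is closed under permutations, and the constant map $S=0$ is a stratification. We have $D=\{x\}$, and we take $\gamma(x)=\nul$. The right-hand sides of (i)--(iii) then have empty normal form, so $\R$ is in ACR format.

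Let $a\neq b$ and $p=\op{new}([b]\op{out}(a,a,\nul))$. Then $p\rel(\beta_b,\nul)$ and $a\fr(\beta_b,\nul)$, so alpha-conversion demands $p\rel(\beta_a,\nul)$. The only axiom with action $\beta_a$ has source $\op{new}([a]x)$. The atom $a$ is fresh for every instance of that source, but $a\in\supp(p)$. Hence $\R$ does not induce an NTS.
\end{exa}

One might hope to save the theorem by converting only to atoms that are also fresh for the source. This fails too, even with no abstraction in the rules.

\begin{exa}[A dropped subterm that is copied elsewhere]\label{ex:two}
Let $\R$ consist of the rules
\[
\op{tau}(x)\rel(\beta_b,\nul)
\qquad\text{and}\qquad
\frac{x\rel(\beta_b,\nul)}{\op{rep}(x)\rel(\beta_b,x)}
\qquad(b\in\Atom),
\]
and let $S(p,\ell)$ be the number of function symbols in $p$. For the axiom, take $\gamma(x)=\nul$ as before. For the other rule $D=\emptyset$. In (i), the right-hand side has empty normal form unless $a=b$, and then the left-hand side is inconsistent. In (ii) and (iii), the assertion about the source $x$ of the premiss entails the one about $\op{rep}(x)$. So $\R$ is in ACR format.

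Let $q=\op{tau}(\op{out}(b,b,\nul))$. Then $\op{rep}(q)\rel(\beta_b,q)$. For any $a\neq b$, alpha-conversion demands $\op{rep}(q)\rel(\beta_a,\tr{a}{b}\cdot q)$. But every transition of $\op{rep}(q)$ has target $q$, and $\tr{a}{b}\cdot q\neq q$.
\end{exa}

\begin{rem}
The examples locate two gaps in Appendix~C of~\cite{AFGIO}. That proof transposes a rule and then restores the subterms removed by $\gamma$. In Example~\ref{ex:one}, the transposed binder captures an atom of the restored subterm. Also, the induction hypothesis there concerns the source of a premiss only after the $\gamma$ of \emph{that premiss's own rule} has been applied, yet it is used for the actual source. In Example~\ref{ex:two} these two terms are $\op{tau}(\nul)$ and $q$.
\end{rem}

\subsection{What the ACR Format Guarantees}
Let $\R$ be in ACR format, and fix a witness $\gamma$ for each checked rule. By (S1) and (S2), a proof tree of a transition with binding names uses only checked rules. This is all we need from $S$.

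\begin{defi}[Dropped atoms]
Let $P$ be a proof tree that uses only checked rules. The set $\dr(P)$ of atoms \emph{dropped} in $P$ is the union, over the nodes $(\Ru,\varphi)$ of $P$, of
\[
\supp(\sem{t})\setminus\supp(\sem{\gamma(t)}).
\]
\end{defi}

\begin{thm}[Corrected ACR theorem]\label{thm:acr}
Let $\R$ be in ACR format. Then the induced relation is equivariant. If $P$ proves $p\rel s$ with $s=(\ell,p')$, and if $b\in\bn(\ell)$, $a\fr s$ and $a,b\notin\dr(P)$, then $p\rel\tr{a}{b}\cdot s$.

In particular, $\R$ induces an NTS if every $\gamma$ can be taken to be the identity, as is the case when $D=\emptyset$ for all checked rules.
\end{thm}
\begin{proof}
Equivariance is Lemma~\ref{lem:eqv}. Fix an atom $c$. We show by induction that for every proof tree $P$ of a transition $p\rel s$, with $s=(\ell,p')$, that uses only checked rules and does not drop $c$,
\begin{equation}\label{eq:key}
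\text{if $c\fr s$ or $c\in\bn(\ell)$, then $c\fr p$.}
\end{equation}
Let $(\Ru,\varphi)$ be the root of $P$. We use Lemma~\ref{lem:ent} throughout. If $\nf(\{c\fra t\})=\emptyset$, then $c\fr p$ at once. Otherwise there are two cases.
\begin{itemize}
\item Suppose $c\fr s$. By (i), $c\fr\sem{r_i}$ for all $i$. By induction, $c\fr\sem{u_i}$ for all $i$. By (ii), $c\fr\sem{\gamma(t)}$.
\item Suppose $c\in\bn(\ell)$. By induction, $c\fr\sem{u_i}$ whenever $c\in\bn(\ell_i)$. By (iii), $c\fr\sem{\gamma(t)}$.
\end{itemize}
As $c$ is not dropped at the root, in both cases $c\fr\sem{t}=p$. This proves~\eqref{eq:key}.

Applying~\eqref{eq:key} to $a$ and to $b$ gives $\tr{a}{b}\cdot p=p$, and~\eqref{eq:flip} yields $p\rel\tr{a}{b}\cdot s$. If every $\gamma$ is the identity, then $\dr(P)$ is always empty.
\end{proof}

For the variant in Remark~\ref{rem:reading}(3), read $p'$ for $s$ and $u_i'$ for $r_i$ in~\eqref{eq:key} and in its proof. This suffices because $a\fr s$ implies $a\fr p'$.

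Neither exception in the theorem can be removed. In Example~\ref{ex:one} the only dropped atom is the new atom $a$. In Example~\ref{ex:two} it is the binding name $b$.

\subsection{A Format That Admits Choice}
Theorem~\ref{thm:acr} rests on the equation $\tr{a}{b}\cdot p=p$, which a dropped summand can destroy. By~\eqref{eq:flip} less is needed: it is enough that $\tr{a}{b}\cdot p$ also has the residual $s$. The next format lets us apply the transposition to the sources of a rule, dropped subterms included, while its residuals stay fixed.

\begin{defi}[Swapping format]\label{def:swap}
For a rule, let $A$ be the set of atoms that occur in its sources, binders included. Let $V$ be the set of variables that occur both in a source and in $r$, in some $r_i$, or in $\nabla$.

A specification is in \emph{swapping format} if it is in equivariant format and every rule with $\bn(\ell)\neq\emptyset$ has finitely many premisses, has no moderation in its sources, and satisfies:
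\begin{enumerate}
\item[(a)] for $b\in\bn(\ell)$: $b\notin A$ and $\nabla\vdash\{b\fra x\mid x\in V\}\cup\{b\fra r_i\mid i\in I,\ b\notin\bn(\ell_i)\}$;
\item[(b)] for $a\notin A$: $\{a\fra r\}\cup\nabla\vdash\{a\fra x\mid x\in V\}\cup\{a\fra r_i\mid i\in I\}$;
\item[(c)] for $a\in A$: $\{a\fra r\}\cup\nabla\vdash\{a\fra t\}$.
\end{enumerate}
\end{defi}

No stratification is involved, and rules whose conclusion binds nothing need no check.

\begin{thm}\label{thm:swap}
A specification in swapping format induces an NTS.
\end{thm}
\begin{proof}
Equivariance is Lemma~\ref{lem:eqv}. Let $P$ prove $p\rel s$ with $s=(\ell,p')$. We show by induction on $P$ that $\tr{a}{b}\cdot p\rel s$ for all $b\in\bn(\ell)$ and $a\fr s$, which suffices by~\eqref{eq:flip}. Let $(\Ru,\varphi)$ be the root of $P$.

\emph{Case $a\notin A$.} Put $\theta=\tr{a}{b}$. Define $\psi(x)=\theta\cdot\varphi(x)$ if $x$ occurs in a source and $x\notin V$, and $\psi(x)=\varphi(x)$ otherwise. Then $\psi$ and $\varphi$ agree on $r$, on every $r_i$, and on $\nabla$.

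By (a) and (b), $\theta$ fixes $\sem{x}$ for $x\in V$. Hence $\sem[\psi]{x}=\theta\cdot\sem{x}$ for every variable $x$ of a source. Since $a,b\notin A$, each source $w$ is fixed by $\theta$, and parts (3) and (1) of Lemma~\ref{lem:sem} give
\[
\sem[\psi]{w}=\sem[\theta\cdot\varphi]{\theta\cdot w}=\theta\cdot\sem{w}.
\]
Thus $(\Ru,\psi)$ derives $\theta\cdot p\rel s$ from the premisses $\theta\cdot\sem{u_i}\rel\sem{r_i}$, and it remains to prove these. By (b), $a\fr\sem{r_i}$. If $b\in\bn(\ell_i)$, the induction hypothesis applies. Otherwise $b\fr\sem{r_i}$ by (a), so $\theta$ fixes $\sem{r_i}$ and equivariance applies.

\emph{Case $a\in A$.} By (c), $a\fr p$. Choose $e\notin A$ fresh for $p$ and $s$. The first case gives $\tr{e}{b}\cdot p\rel s$. Apply $\tr{a}{e}$, which fixes both $p$ and $s$. The atoms $a,b,e$ are distinct, so $\tr{a}{e}\circ\tr{e}{b}=\tr{a}{b}\circ\tr{a}{e}$, and we obtain $\tr{a}{b}\cdot p\rel s$.
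\end{proof}

\section{Example of Application to the \texorpdfstring{$\pi$}{pi}-Calculus}\label{sec:pi}

Let $\RE$ and $\RL$ be the early and late specifications of~\cite[Section~6]{AFGIO}. Both are in equivariant format and contain the axiom \textsc{Out}, namely $\op{out}(c,b,x)\rel(\op{outA}(c,b),x)$. Figure~\ref{fig:old} lists, up to symmetry, all their rules whose conclusion has a binding name. The rules \textsc{SumL}, \textsc{Res} and \textsc{Rep} also have instances for all other actions.

\begin{figure}[ht]
\begin{gather*}
\rul{SumL}{x_1\rel(\ell,y)}{\op{sum}(x_1,x_2)\rel(\ell,y)}
\qquad
\rul{ParResL}{x_1\rel(\ell,y)\qquad b\fra x_2}{\op{par}(x_1,x_2)\rel(\ell,\op{par}(y,x_2))}
\\[8pt]
\rul{Res}{x\rel(\ell,y)\qquad d\fra\ell}{\op{new}([d]x)\rel(\ell,\op{new}([d]y))}
\qquad
\rul{Rep}{x\rel(\ell,y)}{\op{rep}(x)\rel(\ell,\op{par}(y,\op{rep}(x)))}
\\[8pt]
\rul{Open}{x\rel(\op{outA}(c,b),y)\qquad b\fra c}{\op{new}([b]x)\rel(\op{boutA}(c,b),y)}
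\qquad
\rul{LIn}{b\fra c}{\op{in}(c,[b]x)\rel(\op{binA}(c,b),x)}
\end{gather*}
\caption{The rules with binding names. Here $\bn(\ell)=\{b\}$, and \textsc{LIn} belongs to $\RL$ only.}\label{fig:old}
\end{figure}

\subsection{The Original Specifications}

\begin{prop}\label{prop:fail}
Neither $\RE$ nor $\RL$ induces an NTS.
\end{prop}
\begin{proof}
Let $a,b,c$ be distinct, and let
\[
p=\op{new}([b]\op{sum}(\op{out}(c,b,\nul),\op{out}(a,a,\nul))).
\]
The rules \textsc{Out}, \textsc{SumL} and \textsc{Open} prove $p\rel(\op{boutA}(c,b),\nul)$. Alpha-conversion demands $p\rel(\op{boutA}(c,a),\nul)$. The last rule in a proof of this would be \textsc{Res} or \textsc{Open}. The former cannot have target $\nul$. The latter would have source $\op{new}([a]x)$, which is impossible since $a\in\supp(p)$.
\end{proof}

The failure of Example~\ref{ex:two} occurs as well. For $q=\op{sum}(\op{new}([b]\op{out}(c,b,\nul)),\op{out}(b,b,\nul))$ we have
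\[
\op{rep}(q)\rel(\op{boutA}(c,b),\op{par}(\nul,\op{rep}(q))).
\]
Converting $b$ would alter the copy of $q$ in the target, and \textsc{Rep} never alters that copy.

\subsection{The Repaired Specifications}
Obtain $\RE'$ and $\RL'$ by replacing \textsc{Open}, \textsc{LIn} and the instances of \textsc{Rep} with $\bn(\ell)=\{b\}$ by the following rules, in which $b,c,d$ are distinct:
\begin{gather*}
\rul{Open$'$}{x\rel(\op{outA}(c,d),y)\qquad b\fra y}{\op{new}([d]x)\rel(\op{boutA}(c,b),\susp{y}{\tr{b}{d}})}
\\[8pt]
\rul{LIn$'$}{b\fra x}{\op{in}(c,[d]x)\rel(\op{binA}(c,b),\susp{x}{\tr{b}{d}})}
\\[8pt]
\rul{Rep$'$}{x\rel(\ell,y)\qquad b\fra x}{\op{rep}(x)\rel(\ell,\op{par}(y,\op{rep}(x)))}
\end{gather*}
We also discard the instances of \textsc{Res} with $d\in\supp(\ell)$, which can never be applied.

Every use of \textsc{Open} or \textsc{LIn} can be simulated by the primed rule: choose $d$ fresh and apply $\tr{b}{d}$ to the values of the variables. In addition, \textsc{Open$'$} supplies the transition missing in Proposition~\ref{prop:fail}. The side condition of \textsc{Rep$'$} prevents the capture of $b$ in the copy of $x$, as in \textsc{ParResL}.

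\begin{prop}\label{prop:repair}
Both $\RE'$ and $\RL'$ are in swapping format, and so induce NTSs.
\end{prop}
\begin{proof}
Both are in equivariant format. The rules to be checked have at most one premiss and no moderation in their sources. Their sets $A$ and $V$ are as follows.
\[
\begin{array}{c|cccccc}
 &\textsc{SumL}&\textsc{ParResL}&\textsc{Rep}'&\textsc{Res}&\textsc{Open}'&\textsc{LIn}'\\ \hline
A&\emptyset&\emptyset&\emptyset&\{d\}&\{d\}&\{c,d\}\\
V&\emptyset&\{x_2\}&\{x\}&\emptyset&\emptyset&\{x\}
\end{array}
\]

(a) In each rule $b\notin A$, and $\nabla$ contains $b\fra z$ for each $z\in V$. The only premiss that does not bind $b$ is that of \textsc{Open$'$}. There $b\fra(\op{outA}(c,d),y)$ has the same normal form as $\nabla$.

(b) If $a$ is in the support of the action of the conclusion, the left-hand side is inconsistent. For any other $a\notin A$, the right-hand side normalises to assertions $a\fra\susp{z}{\iota}$, where $z$ is a variable of the target. In the target, $z$ is not under a binder for $a$. It is either unmoderated or moderated by $\tr{b}{d}$, which fixes $a$. So Definition~\ref{def:ent} applies with $\pi=\iota$ or $\pi=\tr{b}{d}$.

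(c) In the last three rules, $d\fra t$ has empty normal form. In \textsc{LIn$'$}, the environment $\{c\fra r\}$ is inconsistent.
\end{proof}

\begin{rem}
The two formats cannot be mixed rule by rule. The rules \textsc{Out} and \textsc{Open} satisfy (i)--(iii) with $\gamma$ the identity, and \textsc{SumL} satisfies (a)--(c). Yet the proof of Proposition~\ref{prop:fail} shows that these three rules together violate alpha-conversion.
\end{rem}

\section{Related and Future Work}\label{sec:related}

The closest work is~\cite{AFGIO}, together with its conference version~\cite{AFGIO17}. The framework, the ACR conditions and the equivariance argument of Lemma~\ref{lem:eqv} are theirs. So is the plan of showing that both atoms are fresh for the source. Our part in Theorem~\ref{thm:acr} is the corrected statement and the single induction. The normal forms of assertions go back to Fern\'andez and Gabbay~\cite{FG}. We know of no earlier correction of the theorem.

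The repaired rules are not new in substance. Milner, Parrow and Walker~\cite{MPW} already let the rules for input and scope opening rename the bound name. Bengtson and Parrow~\cite{BP} instead make residuals alpha-equivalence classes. Their derived case analysis for restriction contains the transposition of \textsc{Open$'$}, and their induction rule for replication contains the freshness condition of \textsc{Rep$'$}. Condition~(c) of the swapping format, which lets an atom of a rule be exchanged for a fresh one, resembles the condition that Urban, Berghofer and Norrish~\cite{UBN} use to justify the variable convention in rule inductions. The formats for name-passing calculi of Ziegler, Miller and Palamidessi~\cite{ZMP} and of Fiore and Staton~\cite{FS} have a different goal, the congruence of bisimilarity.

Two questions remain. Section~8 of~\cite{AFGIO} compares $\RE$ and $\RL$ with specifications whose residuals are abstractions, on the assumption that $\RE$ and $\RL$ induce NTSs. That comparison should be redone for the repaired rules. Also, Proposition~\ref{prop:repair} shows only that $\RE'$ and $\RL'$ induce NTSs. We have not proved that they coincide with the standard early and late semantics.

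\end{document}
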